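\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sign}{sign}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mfgl}{\mathfrak{gl}}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\allowdisplaybreaks

\title{A short proof of Schur-Weyl duality for affine super Yangians}
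\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the duality of Guay, Jankovic and Ueda between the degenerate double affine Hecke algebra of $S_l$ and the affine super Yangian of $\mfsl_{m|n}$, starting from the defining relations and Schur-Sergeev duality. The equivalence of categories is obtained for $m+n\ge l+2$, which includes the original range $m,n>l$.
\end{abstract}

\section{Introduction}

Schur-Weyl duality turns a representation of the symmetric group into one of the general linear Lie algebra, and it survives many deformations of both sides. Drinfeld \cite{Dr} found the version for Yangians, Chari and Pressley \cite{CP} treated quantum affine algebras, Varagnolo and Vasserot \cite{VV} quantum toroidal algebras, and Guay \cite{Gu} affine Yangians. Quantum toroidal superalgebras were considered by Lu \cite{Lu}. For the affine super Yangian of $\mfsl_{m|n}$, introduced in \cite{Ue}, the duality is the main result of Guay, Jankovic and Ueda \cite{GJU}. Their Theorem 5.15 constructs a functor on modules over the degenerate double affine Hecke algebra of $S_l$, and their Theorem 5.16 shows that it is an equivalence onto the modules of level $l$ if $m,n>l$. Our goal is a simpler proof of both statements: see Theorem \ref{functor} and Theorem \ref{equiv}. The latter requires only $m+n\ge l+2$.

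The only earlier proof known to us is the one in \cite{GJU}. Following \cite{VV,Gu,Lu}, it reaches the affine node by rotating the Dynkin diagram. Its central step, Lemma 5.14 in \textit{loc.\ cit.}, consists of two long computations of the effect of this rotation on root vectors of degree one. The equivalence is then deduced from two other dualities: one for the finite super Yangian, which has to be established first, and one for the affine Lie superalgebra, which is quoted from \cite{Fl}.

After the definitions in Sections \ref{Lie} and \ref{algebras}, we construct the functor in Section \ref{construction}. We keep the idea of rotation, but express all the generators of degree one through diagonal operators $D_a$. On an ordered tensor, $D_a$ is a sum of consecutive polynomial generators of the Hecke algebra, so rotation merely shifts their indices (Lemma \ref{shift}). The Yangian relations come from one identity in rank one and from the $\mfsl_2$ argument familiar from the Serre relations (see Chapter 3 in \cite{Ka}). The simple form of the Cartan generators on ordered tensors is not new: it is used in \cite{VV,Lu} and in the proof of Theorem 4.5 in \cite{GJU}. See also \cite{BI} for the diagonal generators of $Y(\mfgl_n)$.

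Section \ref{equivalence} proves the equivalence without appealing to the two intermediate dualities. Their role is played by Lemma \ref{root}, which is modelled on Lemma 4.5 in \cite{CP} and Lemma 3.14 in \cite{GJU} but has a shorter proof. It applies directly to the root vectors of the affine node, and to a root vector of degree one after a known solution of the Yangian relations has been subtracted. The last relation of the Hecke algebra is then read off as in Section 4.2 of \cite{VV}. The deformed double current superalgebras of \cite{GJU} are not discussed here.

\section{Lie superalgebras and tensor space}\label{Lie}

Throughout, $m,n\ge2$, $m\ne n$, $N=m+n$, $l\ge1$ and $\la,\beta,t\in\C$. Brackets $[\,,]$ are supercommutators, and $\{A,B\}=AB+BA$.

\subsection{Periodic matrices}

It is convenient to index the vector representation of the loop algebra by all the integers, as is customary for affine Schur algebras \cite{Gr}. Call $a\in\Z$ even if it is congruent to one of $1,\dots,m$ modulo $N$, and odd otherwise. Put $s_a=1$ or $-1$ accordingly; thus $s_1=s_2=1$ and $s_{N-1}=s_N=-1$. Let $\VV=\bigoplus_{a\in\Z}\C e_a$, where $e_a$ has the parity of $a$ in this sense. Let $E_{a,b}$ send $e_{b+rN}$ to $e_{a+rN}$ for all $r\in\Z$ and kill the other basis vectors. The operators
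\[
x_i^+=E_{i,i+1},\qquad x_i^-=s_iE_{i+1,i},\qquad h_i=[x_i^+,x_i^-]=s_iE_{i,i}-s_{i+1}E_{i+1,i+1}
\]
depend only on $i$ modulo $N$. We have $[h_i,x_j^\pm]=\pm a_{i,j}x_j^\pm$, where, with indices modulo $N$,
\[
a_{i,i}=s_i+s_{i+1},\qquad a_{i,i+1}=a_{i+1,i}=-s_{i+1},\qquad a_{i,j}=0\text{ otherwise}.
\]
The parity of the \emph{node} $i$ is that of $x_i^\pm$. The odd nodes are those congruent to $0$ or $m$, so no two of them are adjacent.

A \emph{window} is a set $I$ of $N$ consecutive integers, and its nodes are the $i$ such that $i,i+1\in I$. We set $V_I=\bigoplus_{a\in I}\C e_a$ and identify $\mfgl(V_I)$ with the span of the $E_{a,b}$, $a,b\in I$. The standard window $\{1,\dots,N\}$ gives $\C(m|n)$ and $\mfgl_{m|n}$.

For $\pp\in\Z^l$, write $e_\pp=e_{p_1}\ot\cdots\ot e_{p_l}$. With the usual rule of signs, $S_l$ permutes the factors of $\VV^{\ot l}$, and a matrix $A$ acts by $\sum_kA^{(k)}$, where $A^{(k)}$ acts on the $k$-th factor. Let $\sigma_{j,k}$ denote a transposition and $\sigma_k=\sigma_{k,k+1}$. If $p_j=b$ and $p_k=a$, then $\sigma_{j,k}e_\pp=s_bE_{a,b}^{(j)}E_{b,a}^{(k)}e_\pp$. Hence, for $\pp\in I^l$ and distinct $a,b\in I$,
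\begin{equation}\label{flip}
\sum_{\substack{j<k\\p_j=p_k=a}}\sigma_{j,k}e_\pp=s_a\binom{E_{a,a}}{2}e_\pp,\qquad
\sum_{p_j=b,\ p_k=a}\sigma_{j,k}e_\pp=s_b(E_{a,b}E_{b,a}-E_{a,a})e_\pp.
\end{equation}

\subsection{Schur-Sergeev duality}

For a right $S_l$-module $M$, set $SW_I(M)=M\ot_{\C[S_l]}V_I^{\ot l}$. We omit $I$ when it is the standard window. The weights of $SW(M)$ have the form $\mu=\sum_a\mu_a\epsilon_a$, where $\mu_a\ge0$ is the eigenvalue of $E_{a,a}$ and $\sum_a\mu_a=l$. If the entries of $\pp$ are distinct, then the weight space of $\C(m|n)^{\ot l}$ containing $e_\pp$ is freely generated by $e_\pp$ over $\C[S_l]$. In this case,
\begin{equation}\label{regular}
\mm\mapsto\mm\ot e_\pp\quad\text{is a bijection from $M$ onto a weight space of $SW(M)$.}
\end{equation}

Operators on $M$ are written on the right. A family $\xi=(\xi_1,\dots,\xi_l)$ of such operators is \emph{equivariant} if $\sigma\xi_k\sigma^{-1}=\xi_{\sigma(k)}$ for all $\sigma\in S_l$. For $A,B\in\mfgl(V_I)$, we then have well-defined operators on $SW_I(M)$ satisfying
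\begin{equation}\label{current}
A(\xi)(\mm\ot v)=\sum_{k=1}^l\mm\xi_k\ot A^{(k)}v,\qquad [A(\xi),B]=[A,B](\xi)=[A,B(\xi)].
\end{equation}

A module over $\mfgl_{m|n}$ or $\mfsl_{m|n}$ is \emph{of level $l$} if it is a direct sum of submodules of $\C(m|n)^{\ot l}$; in particular, it is integrable. Since $m\ne n$, we can pass from $\mfsl_{m|n}$ to $\mfgl_{m|n}$ by letting the identity matrix act by $l$.

\begin{theorem}[\cite{Se,BR}; see Chapter 3 in \cite{CW}]\label{Sergeev}
If $l<(m+1)(n+1)$, then $SW$ is an equivalence from right $S_l$-modules to $\mfsl_{m|n}$-modules of level $l$.
\end{theorem}

This is usually stated in finite dimension. The general case follows because both categories are semisimple and $SW$ preserves direct sums.

\section{The affine super Yangian and the Hecke algebra}\label{algebras}

We write the relations of both algebras in a form that displays their cyclic symmetry.

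\subsection{The affine super Yangian}

\begin{definition}\label{defY}
The superalgebra $Y=Y_{\la,\beta}(\widehat{\mfsl}(m|n))$ has generators $X^\pm_{i,r},H_{i,r}$ for $i\in\Z$ and $r=0,1$, where $H_{i,r}$ is even and $X^\pm_{i,r}$ has the parity of the node $i$. They satisfy
\begin{equation}\label{Y0}
A_{i+N,0}=A_{i,0},\qquad A_{i+N,1}=A_{i,1}+\beta A_{i,0}\qquad(A=H,X^\pm)
\end{equation}
and, for $|i-j|\le N-2$, with $\tH_{i,1}=H_{i,1}-\frac\la2H_{i,0}^2$,
\begin{gather}
[H_{i,r},H_{j,r'}]=0,\label{Y1}\\
[H_{i,0},X^\pm_{j,r}]=\pm a_{i,j}X^\pm_{j,r},\label{Y2}\\
[X^+_{i,r},X^-_{j,0}]=\delta_{i,j}H_{i,r}=[X^+_{i,0},X^-_{j,r}],\label{Y3}\\
[\tH_{i,1},X^\pm_{j,0}]=\pm a_{i,j}X^\pm_{j,1},\label{Y4}\\
[X^\pm_{i,1},X^\pm_{j,0}]-[X^\pm_{i,0},X^\pm_{j,1}]=\pm\tfrac{\la}{2}a_{i,j}\{X^\pm_{i,0},X^\pm_{j,0}\},\label{Y5}\\
(\ad X^\pm_{i,0})^{1+|a_{i,j}|}X^\pm_{j,0}=0\quad\text{if }i\ne j,\label{Y6}\\
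[X^\pm_{i,0},X^\pm_{i,0}]=0=[[X^\pm_{i-1,0},X^\pm_{i,0}],[X^\pm_{i,0},X^\pm_{i+1,0}]]\quad\text{if $i$ is an odd node}.\label{Y7}
\end{gather}
\end{definition}

\begin{remark}
This is the algebra $Y^{(0)}_{\la,\beta}(\widehat{\mfsl}(m|n))$ of Definition 5.4 in \cite{GJU}. To see this, use \eqref{Y0} to bring all the indices into $\{0,\dots,N-1\}$. The resulting multiples of $\beta$ cancel, except in \eqref{Y4} and \eqref{Y5} for the nodes $0$ and $N-1$. There, \eqref{Y4} for $(i,j)=(0,-1),(N-1,N)$ and \eqref{Y5} for $(i,j)=(0,-1)$ are the three relations of \cite{GJU} that involve $\beta$.
\end{remark}

The generators of degree zero with $1\le i<N$ give the usual homomorphism $U(\mfsl_{m|n})\to Y$, and a $Y$-module is of level $l$ if its restriction to $\mfsl_{m|n}$ is. By \eqref{Y3} and \eqref{Y4},
\begin{equation}\label{gens}
Y\text{ is generated by }X^\pm_{i,0}\ (0\le i<N)\text{ and }\tH_{i,1}\ (1\le i<N).
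\end{equation}

The functor is described in \cite{GJU} by means of the following elements. For $1\le a\le N$, set $Q_a=\frac12\sum_{b=1}^N\sign(b-a)s_bE_{a,b}E_{b,a}$ and $\rho_a=\frac12(s_a+\dots+s_N)$, where $\sign(0)=0$. For $1\le i<N$, set
\begin{equation}\label{J}
J(h_i)=\tH_{i,1}+\la(s_iQ_i-s_{i+1}Q_{i+1}-\rho_{i+1}h_i),\qquad
J(x_i^\pm)=X^\pm_{i,1}+\la(\pm[Q_i,x_i^\pm]-\rho_ix_i^\pm).
\end{equation}
Once expanded, the expressions in parentheses are the elements $\vartheta_i$ and $\varpi_i^\pm$ of Subsection 4.1 in \cite{GJU}. (We read the extra factor $\la$ in the last sum of $\vartheta_i$ there as a misprint.)

\subsection{The degenerate double affine Hecke algebra}

Let $\C[W]=\C[\sx_1^{\pm1},\dots,\sx_l^{\pm1}]\rtimes\C[S_l]$. As in the theorems of \cite{GJU}, we take the Hecke parameter $c$ equal to $\la$.

\begin{definition}
The algebra $\HH=\HH_{t,\la}(S_l)$ is generated by $\C[W]$ and commuting elements $u_1,\dots,u_l$ such that
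\begin{gather}
\sigma_ku_k=u_{k+1}\sigma_k-\la,\qquad\sigma_ku_j=u_j\sigma_k\quad(j\ne k,k+1),\label{H1}\\
[u_i,\sx_j]=\begin{cases}
-\la\sx_{\min(i,j)}\sigma_{i,j}&\text{if }i\ne j,\\
t\sx_i+\la\sum_{k\ne i}\sx_{\min(i,k)}\sigma_{i,k}&\text{if }i=j.
\end{cases}\label{H2}
\end{gather}
\end{definition}

We define $u_k$ for all $k\in\Z$ by $u_{k+l}=u_k-t$, and for $1\le k\le l$ we put
\begin{equation}\label{z}
\sz_k=u_k-\la\sum_{j<k}\sigma_{j,k},\qquad\fy_k=\sz_k+\frac\la2\sum_{j\ne k}\sigma_{j,k}.
\end{equation}
Let $\gamma=\sigma_1\cdots\sigma_{l-1}$ and $\pi=\sx_1\gamma$. The next lemma recalls Cherednik's presentation of $\HH$ (see \cite{Ch}).

\begin{lemma}\label{pres}
The relations \eqref{H1} are equivalent to the equivariance of $\sz$. In their presence, \eqref{H2} is equivalent to
\begin{equation}\label{H3}
\pi u_k=u_{k+1}\pi\qquad(1\le k\le l,\text{ and hence all }k\in\Z).
\end{equation}
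\end{lemma}

\begin{proof}
The elements $\la\sum_{j<k}\sigma_{j,k}$ satisfy \eqref{H1} in place of the $u_k$, and the first assertion follows by subtraction. Since $[\sigma_{i,j},\sx_j]=(\sx_i-\sx_j)\sigma_{i,j}$, we can write \eqref{H2} as
\[
[\sz_i,\sx_j]=-\la\sx_i\sigma_{i,j}\quad(i\ne j),\qquad[\sz_i,\sx_i]=t\sx_i+\la\sx_i\sum_{k\ne i}\sigma_{i,k}.
\]
Conjugation by $S_l$ permutes these relations, so only those involving $\sx_1$ in the bracket are needed. Equivariance gives $\gamma u_k=(u_{k+1}-\la\sigma_{1,k+1})\gamma$ for $k<l$ and $\gamma u_l=(u_1+\la\sum_{k>1}\sigma_{1,k})\gamma$. Substituting these into \eqref{H3} yields exactly \eqref{H2} for $j=1$.
\end{proof}

\section{The Schur-Weyl functor}\label{construction}

We first work in a single window, where we recover the super version of Drinfeld's functor. We then check that different windows give the same operators.

\subsection{Operators attached to a window}\label{window}

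Fix a window $I$ and a right $S_l$-module $M$ with an equivariant family $\sz$. Define $u_1,\dots,u_l$ by \eqref{z}; they are not assumed to commute. For $a\in I$ and $\pp\in I^l$, set
\begin{equation}\label{D}
D_a(\mm\ot e_\pp)=\mm\Bigg(\sum_{p_k=a}\sz_k+\la\sum_{\substack{j<k\\\max(p_j,p_k)=a}}\sigma_{j,k}\Bigg)\ot e_\pp.
\end{equation}
Permuting $\pp$ conjugates the coefficient in parentheses by the same permutation. Hence $D_a$ is a well-defined operator on $SW_I(M)$, and it preserves weights.

\begin{lemma}\label{Dlemma}
Let $i$ be a node of $I$.
\begin{enumerate}
\item If $p_1\le\dots\le p_l$, then $D_a(\mm\ot e_\pp)=\sum_{p_k=a}\mm u_k\ot e_\pp$.
\item The operators $D_i+D_{i+1}$ and $D_a$ for $a\ne i,i+1$ commute with $x_i^\pm$.
\item $[[D_i,x_i^+],x_i^-]=s_iD_i-s_{i+1}D_{i+1}+\frac\la2(h_i^2-E_{i,i}-E_{i+1,i+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is immediate from \eqref{z}. The coefficients of the operators in part 2 do not change when an entry $i$ of $\pp$ is replaced by $i+1$ or conversely, which proves that part.

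For part 3, write $P=E_{i,i}$ and $P'=E_{i+1,i+1}$. For $A$ in the span of $P,P',x_i^\pm$, set
\[
G(A)(\mm\ot e_\pp)=\sum_{p_k\in\{i,i+1\}}\mm\Big(\sz_k+\la\sum_{p_j<i}\sigma_{j,k}\Big)\ot A^{(k)}e_\pp.
\]
For the same reasons as above, $G(A)$ is well defined and $[G(A),x_i^\pm]=G([A,x_i^\pm])$. By \eqref{flip},
\[
D_i=G(P)+\la s_i\binom P2,\qquad D_{i+1}=G(P')+\la s_{i+1}\left(\binom{P'}2+s_ix_i^+x_i^--P\right).
\]
Therefore $[D_i,x_i^+]=G(x_i^+)+\la s_ix_i^+P$ and $[[D_i,x_i^+],x_i^-]=G(h_i)+\la s_i(h_iP-x_i^+x_i^-)$. Subtracting $s_iD_i-s_{i+1}D_{i+1}$ leaves
\[
\la\left(s_ih_iP-\binom P2+\binom{P'}2-P\right)=\frac\la2(h_i^2-P-P').\qedhere
\]
\end{proof}

Define $\kappa_a$ for $a\in\Z$ by $\kappa_0=0$ and $\kappa_a-\kappa_{a-1}=\frac\la2s_a$. Then $\kappa_N=\frac{(m-n)\la}2$ and $\kappa_{a+N}=\kappa_a+\kappa_N$. For each node $i$ of $I$, put $X^\pm_{i,0}=x_i^\pm$, $H_{i,0}=h_i$ and
\begin{align}
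X^\pm_{i,1}&=\pm[D_i+\kappa_iE_{i,i},x_i^\pm]=\mp[D_{i+1}+\kappa_iE_{i+1,i+1},x_i^\pm],\label{defX}\\
\tH_{i,1}&=s_i(D_i+\kappa_{i-1}E_{i,i})-s_{i+1}(D_{i+1}+\kappa_{i+1}E_{i+1,i+1}).\label{defH}
\end{align}
The two expressions in \eqref{defX} agree by Lemma \ref{Dlemma}(2).

\begin{proposition}\label{finite}
These operators satisfy \eqref{Y2}--\eqref{Y5} for all nodes $i,j$ of $I$. If the $u_k$ commute, they also satisfy \eqref{Y1}.
\end{proposition}

\begin{proof}
The last assertion follows from Lemma \ref{Dlemma}(1), since ordered tensors span $SW_I(M)$. Relation \eqref{Y2} holds because $D_a$ preserves weights.

In \eqref{Y4}, both terms of \eqref{defH} commute with $x_j^\pm$ if $|i-j|>1$. If $|i-j|=1$, one of them does, and the other gives $\pm a_{i,j}X^\pm_{j,1}$ by \eqref{defX}. If $i=j$, we obtain $\pm a_{i,i}X^\pm_{i,1}$ because $s_i(\kappa_{i-1}-\kappa_i)+s_{i+1}(\kappa_{i+1}-\kappa_i)=0$.

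Consider \eqref{Y3} with $r=1$. If $i\ne j$, one of the expressions in \eqref{defX} is a bracket of operators that supercommute with $x_j^\mp$. For $i=j$, adding $\kappa_ih_i$ to Lemma \ref{Dlemma}(3) gives $[X^+_{i,1},x_i^-]=H_{i,1}$. Applying $\ad(D_i+\kappa_iE_{i,i})$ to $[x_i^+,x_i^-]=h_i$ gives $[X^+_{i,1},x_i^-]=[x_i^+,X^-_{i,1}]$.

Finally, let $R$ be the left side of \eqref{Y5} minus the right side. If both nodes are odd, then $a_{i,j}=0$. In that case, the two brackets are equal when $i=j$, and both vanish by Lemma \ref{Dlemma}(2) when $|i-j|>1$. Otherwise $R$ is symmetric in $i,j$, so we may suppose that the node $i$ is even. The relations already proved give
\begin{align*}
\pm[R,x_i^\mp]&=(1+\delta_{i,j})\Big([H_{i,1},x_j^\pm]-[h_i,X^\pm_{j,1}]\mp\tfrac\la2a_{i,j}\{h_i,x_j^\pm\}\Big)\\
&=(1+\delta_{i,j})\Big([\tH_{i,1},x_j^\pm]-[h_i,X^\pm_{j,1}]\Big)=0.
\end{align*}
The $\mfsl_2$-triple $(x_i^+,s_ih_i,s_ix_i^-)$ acts on operators by commutators, and $\ad x_i^\pm$ is nilpotent because $(x_i^\pm)^{l+1}=0$. The weight of $R$ is $\pm(2+s_ia_{i,j})$, where $2+s_ia_{i,j}\ge1$. A finite-dimensional $\mfsl_2$-module has no lowest weight vector of positive weight and no highest weight vector of negative weight. Hence $R=0$.
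\end{proof}

\subsection{The action of the affine super Yangian}

Now let $M$ be a right $\HH$-module. Let $\sx_k$ act on $e_\pp\in\VV^{\ot l}$ by replacing $p_k$ with $p_k-N$. The resulting action of $\C[W]$ commutes with every $E_{a,b}$, and $\VV^{\ot l}=\C[W]\ot_{\C[S_l]}V_I^{\ot l}$ for every window $I$. We may thus identify all the spaces $SW_I(M)$ with $M\ot_{\C[W]}\VV^{\ot l}$.

\begin{lemma}\label{shift}
The operator $D_a$ does not depend on the window containing $a$, and $D_{a+N}=D_a-tE_{a,a}$.
\end{lemma}

\begin{proof}
We compare the operators $D_a$ for $I=\{b,\dots,b+N-1\}$ with the operators $D'_a$ for $I+1$. Let $\pp\in I^l$ be nondecreasing, with $r$ entries equal to $b$. Then
\[
\pp'=(p_{r+1},\dots,p_l,b+N,\dots,b+N)\in(I+1)^l
\]
is nondecreasing, and $e_\pp=\varepsilon\pi^re_{\pp'}$ for a sign $\varepsilon$. By Lemma \ref{Dlemma}(1) and \eqref{H3},
\[
D'_a(\mm\ot e_\pp)=\varepsilon\sum_{p'_k=a}\mm\pi^ru_k\ot e_{\pp'}=\sum_{p'_k=a}\mm u_{k+r}\ot e_\pp.
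\]
For $a<b+N$, this is $D_a(\mm\ot e_\pp)$. For $a=b+N$, it is $(D_b-tE_{b,b})(\mm\ot e_\pp)$, since $u_{l+1}+\dots+u_{l+r}=u_1+\dots+u_r-rt$.
\end{proof}

\begin{theorem}[Theorem 5.15 in \cite{GJU}]\label{functor}
Suppose that $\beta+t=\frac{(m-n)\la}2$, and let $M$ be a right $\HH$-module. The action of $\mfsl_{m|n}$ on $SW(M)$ extends uniquely to an action of $Y$ such that
\[
X^+_{0,0}=E_{N,1}(\sx),\qquad X^-_{0,0}=-E_{1,N}(\sx^{-1}),\qquad J(A)=A(\fy)\quad(A=h_i,x_i^\pm,\ 1\le i<N).
\]
Together with $f\mapsto f\ot1$, this defines a functor $SW$ to $Y$-modules of level $l$.
\end{theorem}

\begin{proof}
By Lemma \ref{shift}, the formulas of Subsection \ref{window} define $X^\pm_{i,r}$ and $H_{i,r}$ for all $i\in\Z$, and \eqref{Y0} holds because $\kappa_N-t=\beta$. Any $i,j$ with $|i-j|\le N-2$ are nodes of a common window, so Proposition \ref{finite} gives \eqref{Y1}--\eqref{Y5}. The relations \eqref{Y6} and \eqref{Y7} hold for the matrices $x_i^\pm$. Thus $Y$ acts.

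It remains to identify this action. The formulas for $X^\pm_{0,0}$ follow from $x_0^+e_1=e_0$ and $x_0^-e_N=-e_{N+1}$. In the standard window, \eqref{z}, \eqref{D} and \eqref{flip} give
\[
E_{a,a}(\fy)-D_a=\frac\la2\sum_{b\ne a}\sign(b-a)s_b(E_{a,b}E_{b,a}-E_{a,a})=\la Q_a-(\kappa_N-\kappa_a-\kappa_{a-1})E_{a,a}.
\]
Substitute this into \eqref{defX} and \eqref{defH}. As $\la\rho_a=\kappa_N-\kappa_{a-1}$, the elements \eqref{J} act by $A(\fy)$. Uniqueness and functoriality follow from \eqref{gens}.
\end{proof}

\section{The equivalence of categories}\label{equivalence}

As in \cite{CP}, we recover the generators of $\HH$ from weight spaces of the form \eqref{regular}.

\subsection{Operators whose weight is a root}

\begin{lemma}\label{root}
Suppose that $l<N$, and let $M$ be a right $S_l$-module. Take distinct $a,b\in\{1,\dots,N\}$ and let $C$ be the set of the other $N-2$ indices. Let $T$ be an operator on $SW(M)$ with the weight and parity of $E_{a,b}$ that supercommutes with $E_{a,c}$, $E_{c,b}$ and $E_{c,d}$ for all distinct $c,d\in C$. Then $T=E_{a,b}(\xi)$ for an equivariant family $\xi$.
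\end{lemma}

\begin{proof}
Choose distinct $c_2,\dots,c_l\in C$. By \eqref{regular}, there is an operator $\xi_1$ on $M$ such that
\[
T(\mm\ot e_{(b,c_2,\dots,c_l)})=\mm\xi_1\ot e_{(a,c_2,\dots,c_l)}.
\]
For $2\le k<l$, the operator $E_{c_k,c_{k+1}}E_{c_{k+1},c_k}$ commutes with $T$, and by \eqref{flip} it acts on both of these basis tensors as $1+s_{c_{k+1}}\sigma_k$. Hence $\xi_1$ commutes with $\sigma_2,\dots,\sigma_{l-1}$ and extends to an equivariant family $\xi$. Replacing $T$ with $T-E_{a,b}(\xi)$, we may assume that $T$ kills the weight space of $\omega=\epsilon_b+\epsilon_{c_2}+\dots+\epsilon_{c_l}$.

We show that $Tw=0$ for $w$ of any weight $\mu$, by induction on $\sum_i|\mu_i-\omega_i|$. If $\mu_b=0$, this holds because $\mu+\epsilon_a-\epsilon_b$ is not a weight. If $\mu_b\ge1$ and $\mu\ne\omega$, choose $c,d$ with $\mu_c<\omega_c$ and $\mu_d>\omega_d$. Then $c\in C$, $\mu_c=0$ and $\mu_d>\delta_{d,b}$. On a weight space where $E_{c,c}$ vanishes, $E_{d,c}$ vanishes too, so $E_{d,c}E_{c,d}=E_{d,d}$ there. Apply this identity to $w$ if $d\ne b$, and to $Tw$ if $d=b$. Since $T$ supercommutes with $E_{d,c}$ in the first case and with $E_{c,d}$ in the second, we obtain
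\[
(\mu_d-\delta_{d,b})Tw=\pm E_{d,c}TE_{c,d}w.
\]
The weight of $E_{c,d}w$ is closer to $\omega$, so the right side is zero.
\end{proof}

\subsection{Recovering the Hecke module}

\begin{theorem}\label{equiv}
Suppose that $\beta+t=\frac{(m-n)\la}2$ and $m+n\ge l+2$. Then $SW$ is an equivalence from the category of right $\HH$-modules to the category of integrable left $Y$-modules of level $l$. In particular, this holds if $m,n>l$, which is Theorem 5.16 in \cite{GJU}.
\end{theorem}

\begin{proof}
By Theorem \ref{Sergeev}, a $Y$-linear map $SW(M)\to SW(M')$ equals $f\ot1$ for a unique $S_l$-linear map $f$. For $v=e_{(1,3,\dots,l+1)}$, we have
\[
\tH_{1,1}(\mm\ot v)=\mm u_1\ot v,\qquad X^+_{0,0}(\mm\ot v)=\mm\sx_1\ot e_{(N,3,\dots,l+1)}.
\]
By \eqref{regular}, $f$ commutes with $u_1$ and $\sx_1$, and hence with $\HH$. Thus $SW$ is fully faithful.

Now take a $Y$-module of level $l$. By Theorem \ref{Sergeev}, we can identify it, over $\mfsl_{m|n}$, with $SW(M)$ for a right $S_l$-module $M$. The generators of $Y$ commute with the identity matrix, which acts as a scalar. So, by \eqref{Y2}, $X^\pm_{i,r}$ has the same $\mfgl_{m|n}$-weight as $x_i^\pm$. We make $M$ into an $\HH$-module in three steps, using \eqref{regular} to read off identities in $M$.

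\medskip
\emph{Step 1: the elements $\sx_k$.}
By \eqref{Y3} and \eqref{Y6}, $X^\pm_{0,0}$ supercommutes with $x_j^\mp$ for $1\le j<N$ and with $x_j^\pm$ for $2\le j\le N-2$. These generate the matrices required in Lemma \ref{root}. Hence
\[
X^+_{0,0}=E_{N,1}(\sx),\qquad X^-_{0,0}=-E_{1,N}(\sx')
\]
for some equivariant families $\sx$ and $\sx'$. The operator
\[
\sum_{i=0}^{N-1}H_{i,0}=[X^+_{0,0},X^-_{0,0}]+E_{1,1}+E_{N,N}
\]
commutes with $\mfsl_{m|n}$ by \eqref{Y2}, so it has the form $f\ot1$. It kills $M\ot e_{(2,\dots,l+1)}$ because $l+1<N$, and is therefore zero. Applying it to $\mm\ot e_{(1,2,\dots,l)}$ and $\mm\ot e_{(N,2,\dots,l)}$ gives $\sx_1\sx'_1=1=\sx'_1\sx_1$.

By \eqref{current}, the second relation in \eqref{Y7} for $i=0$ reads $[E_{N-1,1}(\sx),E_{N,2}(\sx)]=0$. If $l\ge2$, applying it to $\mm\ot e_{(1,\dots,l)}$ gives $\mm[\sx_1,\sx_2]\ot e_{(N-1,N,3,\dots,l)}=0$. By equivariance, the $\sx_k$ are invertible and commute, so $\C[W]$ acts on $M$.

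\medskip
\emph{Step 2: the elements $u_k$.}
Mark with a circle the operators of Subsection \ref{window} for the standard window and the zero family. For $1\le i<N$, set
\[
K_i=\tH_{i,1}-\tH^\circ_{i,1},\qquad Z_i=X^+_{i,1}-X^{+,\circ}_{i,1}.
\]
By Proposition \ref{finite}, both sets of operators satisfy \eqref{Y3}--\eqref{Y5}. Subtracting removes the quadratic terms:
\begin{equation}\label{linear}
[Z_i,x_j^-]=\delta_{i,j}K_i,\qquad[K_i,x_j^+]=a_{i,j}Z_j,\qquad[Z_i,x_j^+]=[x_i^+,Z_j].
\end{equation}
Thus $Z_1=\frac12[K_1,x_1^+]$ commutes with $x_j^-$ for $j\ge2$ and with $x_j^+$ for $j\ge3$. It also commutes with $E_{1,3}=[x_1^+,x_2^+]$. Indeed, the last relation in \eqref{linear} gives $[Z_1,x_1^+]=0$, whence
\[
[Z_1,E_{1,3}]=[x_1^+,[Z_1,x_2^+]]=[x_1^+,[x_1^+,Z_2]],
\]
and applying $\ad K_1$ to $[x_1^+,[x_1^+,x_2^+]]=0$ yields $(2+2-1)[Z_1,E_{1,3}]=0$.

Lemma \ref{root} now gives $Z_1=x_1^+(\sz)$ for an equivariant family $\sz$. By \eqref{current}, \eqref{linear} and induction on $i$, we have $Z_i=x_i^+(\sz)$ and $K_i=h_i(\sz)$ for all $1\le i<N$. Let $u_k$ and $D_1,\dots,D_N$ be attached to this family. Since $D_a=E_{a,a}(\sz)+D_a^\circ$, the generator $\tH_{i,1}$ acts by \eqref{defH} for $1\le i<N$.

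The relations \eqref{H1} hold by Lemma \ref{pres}. On $M\ot e_{(1,\dots,l)}$, the operator $D_k$ acts as $u_k$ for $k\le l$, and $D_{l+1}$ acts as zero. On this space, each $u_k$ is therefore a linear combination of $1,\tH_{k,1},\dots,\tH_{l,1}$. Hence the $u_k$ commute by \eqref{Y1}.

\medskip
\emph{Step 3: the relation \eqref{H3}.}
Let $w=\mm\ot e_{(1,\dots,l)}$. Then $X^+_{0,0}w=\mm\pi\ot v'$, where $v'=\gamma^{-1}e_{(N,2,\dots,l)}=\pm e_{(2,\dots,l,N)}$. Put $B_a=[D_a,X^+_{0,0}]w$. By Lemma \ref{Dlemma}(1),
\[
B_1=-\mm u_1\pi\ot v',\qquad B_a=\mm(\pi u_{a-1}-u_a\pi)\ot v'\quad(2\le a\le l),\qquad B_N=\mm\pi u_l\ot v',
\]
and $B_{N-1}=0$ because $l<N-1$. For $2\le i\le N-2$, relation \eqref{Y4} gives
\[
0=[\tH_{i,1},X^+_{0,0}]w=s_iB_i-s_{i+1}B_{i+1}.
\]
Hence $B_2=\dots=B_{N-1}=0$, which proves \eqref{H3} for $k<l$. Next, \eqref{Y4} and \eqref{Y0} give
\[
[\tH_{1,1}+\tH_{N-1,1},X^+_{0,0}]=-X^+_{0,1}+X^+_{N,1}=\beta X^+_{0,0}.
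\]
Applied to $w$, this reads $B_1+B_N+\kappa_NX^+_{0,0}w=\beta X^+_{0,0}w$. Thus $\pi u_l-u_1\pi=(\beta-\kappa_N)\pi=-t\pi$, which is \eqref{H3} for $k=l$.

\medskip
By Lemma \ref{pres}, $M$ is an $\HH$-module. Steps 1 and 2 show that the given action of $Y$ and the one in Theorem \ref{functor} agree on the generators \eqref{gens}. Hence $SW$ is essentially surjective.
\end{proof}

\end{document}
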